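\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Locally proper $C^1$ groupoids are real analytic}
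\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a locally proper groupoid of class $C^r$, $1\le r\le\infty$, has a real analytic structure compatible with its $C^r$ structure. On a symplectic groupoid it can be chosen so that the symplectic form is analytic. For proper groupoids the analytic structure is unique up to Morita equivalence. It need not be unique up to isomorphism, and we classify the isomorphism classes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hilbert's fifth problem asks how much regularity an algebraic structure forces on the space which carries it. Once some differentiability is granted, two questions remain: whether the object can be made real analytic, and in how many ways.

For manifolds both have complete answers. Whitney proved that a $C^1$ manifold has a compatible analytic structure \cite{Wh}, and the embedding theorem of Morrey and Grauert implies that any two are isomorphic \cite{Mo,Gr}. For Lie group actions, Illman proved existence for locally proper (Cartan) actions of class $C^1$ \cite{Il}. Uniqueness for proper actions was proved by Matumoto and Shiota for compact groups \cite{MS}, by Kutzschebauch for groups with finitely many components \cite{Ku}, and by Illman and Kankaanrinta for closed subgroups of the latter \cite{IK}.

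For groupoids, Mart\'inez Torres proved that a proper $C^\infty$ groupoid has a compatible analytic structure \cite{MT}. He also indicated how to treat the class $C^k$, $k\ge3$, at the cost of one derivative: the resulting structure is only known to be compatible with the underlying $C^{k-1}$ structure. His theorem does not address uniqueness. Applied to a Poisson manifold of proper type it makes the symplectic leaves analytic, but not the Poisson tensor. This paper settles these three points.

Our manifolds are Hausdorff and second countable, and their components may have different, but bounded, dimensions. Analytic means real analytic. A $C^r$ groupoid $\cG\tto M$ is a groupoid whose arrows and units are $C^r$ manifolds, whose structure maps are $C^r$, and whose source $s$ and target $t$ are submersions. A \emph{compatible analytic structure} consists of analytic atlases of $\cG$ and $M$, made of $C^r$ charts, for which the structure maps are analytic. We write $\cG_U=s^{-1}(U)\cap t^{-1}(U)$, and we call $\cG$ \emph{locally proper} if $M$ is covered by open sets $U$ with $\cG_U$ proper.

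\begin{theorem}\label{thm:exist}
Let $1\le r\le\infty$. Every locally proper $C^r$ groupoid $\cG\tto M$ has a compatible analytic structure. More precisely, for any open set $U\subset M$, every compatible analytic structure on $\cG_U$ extends to $\cG$.
\end{theorem}

The range of $r$ is optimal. The statement fails for continuous and for Lipschitz groupoids, as shown by the unit groupoid of a PL manifold with no smooth structure \cite{Ke}.

\begin{theorem}\label{thm:sympl}
Every locally proper $C^\infty$ symplectic groupoid $(\cG,\Omega)$ has a compatible analytic structure for which $\Omega$ is analytic.
\end{theorem}

A Poisson manifold is of proper type if it is integrated by a proper symplectic groupoid \cite{CFM}. Its Poisson tensor is then the push forward of $\Omega^{-1}$, and we obtain:

\begin{corollary}
A Poisson manifold $(M,\pi)$ of proper type has a compatible analytic structure for which $\pi$ is analytic.
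\end{corollary}

For symplectic manifolds this is a theorem of Kutzschebauch and Loose \cite{KL}.

The answer to the uniqueness question differs from the one for manifolds. Call a continuous Riemannian metric on $M$ \emph{transversely invariant} if the arrows of $\cG$ act by isometries on the normal spaces to the orbits.

\begin{theorem}\label{thm:unique}
Let $\cG_0$ and $\cG_1$ be proper analytic groupoids.
\begin{enumerate}[(i)]
\item If they are $C^1$ Morita equivalent, then they are analytically Morita equivalent.
\item If $\cG_0$ has a complete transversely invariant metric, then every $C^1$ isomorphism $\cG_0\to\cG_1$ is isotopic, through $C^1$ isomorphisms, to an analytic one.
\item There is a proper $C^\infty$ groupoid, with trivial isotropy and connected $s$-fibres, which carries a continuum of pairwise non-isomorphic compatible analytic structures.
\end{enumerate}
\end{theorem}

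By Theorem \ref{thm:exist} and (i), the classification of proper groupoids up to Morita equivalence is the same in all the classes $C^1,C^2,\dots,C^\infty,C^\omega$. The hypothesis of (ii) holds for every invariantly linearizable proper groupoid \cite{dHdM}, and in particular whenever $s$ is proper.

The failure of uniqueness in (iii) can be measured exactly. For a proper analytic groupoid $\cG$, let $\Pic^r(\cG)$ be the group of isomorphism classes of its $C^r$ Morita self-equivalences. Let $\Out^r(\cG)$ and $\Pic^\omega(\cG)$ be the subgroups of classes represented by $C^r$ automorphisms and by analytic self-equivalences, respectively.

\begin{corollary}\label{cor:class}
Let $1\le r\le\infty$. The analytic isomorphism classes of analytic groupoids which are $C^r$ isomorphic to $\cG$ are in bijection with
\[\Out^r(\cG)\backslash\Pic^r(\cG)/\Pic^\omega(\cG).\]
\end{corollary}

The proof of Theorem \ref{thm:exist} follows the scheme of \cite{Il,MT}. A maximal analytic structure is extended across a point by means of a linearization which is analytic wherever the groupoid already is. What changes is the construction of this linearization. The proofs of the linearization theorem in \cite{Zu,CS} average against a Haar density, which on a $C^r$ groupoid is a priori only of class $C^{r-1}$. We average against a measure which is not invariant. The resulting operator still commutes with right translations and, after rescaling, it is close in norm to a projector on the space of $C^r$ functions. Its Riesz projector yields the linearization with no loss of derivatives and, being a resolvent integral, it preserves analyticity. For the use of Banach algebra methods to correct almost representations of compact groups, compare \cite{dHK}.

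For uniqueness, Theorem \ref{thm:exist} gives an analytic structure on $\cG\times\R$ which interpolates between two given ones. We trivialize it by the flow of a multiplicative vector field, as is done for smooth deformations in \cite{CMS}. The vector field must be analytic, and it comes from a version of Cartan's Theorem B on the orbit space. The use of complex quotients in such problems goes back to Heinzner and Kutzschebauch \cite{He,Ku}.

Section \ref{sec:average} constructs the linearization, and Section \ref{sec:sheaves} studies coherent sheaves on the orbit space. Sections \ref{sec:exist}, \ref{sec:sympl} and \ref{sec:unique} contain the proofs of Theorems \ref{thm:exist}, \ref{thm:sympl} and \ref{thm:unique}.

\section{Averaging near a fixed point}\label{sec:average}

In this section $1\le r\le\infty$. We linearize a $C^r$ groupoid along a slice while keeping track of a partially defined analytic structure.

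\subsection{Adapted maps}
Let $N$ be a $C^r$ manifold and $N'\subset N$ an open subset with a compatible analytic structure. A $C^r$ map defined on $N$, or a $C^r$ submanifold of $N$, is \emph{adapted} if its part over $N'$ is analytic. The following consequence of Whitney approximation is standard (see \cite{Il2} for $r=\infty$).

\begin{lemma}\label{lem:whitney}
For every $f\in C^r(N')$ there is an analytic function $f'$ on $N'$ such that $f'-f$, extended by zero, is $C^r$ on $N$ and has vanishing $r$-jet along $N\setminus N'$.
\end{lemma}

\begin{proof}
Cover $N'$ by a locally finite family of compact sets. By the theorems of Whitney and Grauert, $f$ has an analytic approximation with any prescribed positive tolerance, up to any prescribed finite order $\le r$, on each of these sets. Let the orders tend to $r$. Take the tolerances so small that, in the charts of $N$, every derivative of $f'-f$ of order $\le r$ is $o(\mathrm{dist}(\cdot,N\setminus N'))$ at the frontier of $N'$.
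\end{proof}

In particular every point of $N$ lies in an adapted chart, and hence on an adapted submanifold with any prescribed tangent space.

\subsection{Slices}
Let $\cG\tto M$ be a locally proper $C^r$ groupoid, and put $\cT_y=dt(\ker ds)_{1_y}\subset T_yM$. A \emph{slice} at $x$ is a small $C^r$ submanifold $\Sigma\ni x$ with $T_xM=T_x\Sigma\oplus\cT_x$. We check that the usual facts about slices survive in class $C^1$.

\begin{lemma}\label{lem:slice}
After shrinking $\Sigma$, the map $t:s^{-1}(\Sigma)\to M$ is a submersion, $\cH=\cG_\Sigma$ is a $C^r$ groupoid with proper source map, and its $s$-fibre over $x$ is the isotropy group $K$ of $x$. The saturated neighbourhoods of $x$ in $\Sigma$ form a basis, and $K$ is $C^r$ isomorphic to a closed subgroup of some $O(n)$.
\end{lemma}

\begin{proof}
Translations and inversion show that $dt(\ker ds)_g=\cT_{t(g)}$, that $ds(\ker dt)_g=\cT_{s(g)}$, and that $\dim(\ker ds\cap\ker dt)$ is constant along $s$-fibres. Near $x$ the submanifold $\Sigma$ is transverse to $\cT$. Hence $t|_{s^{-1}(\Sigma)}$ is a submersion and $\cH$ is a proper $C^r$ groupoid. On the $s$-fibre of $\cH$ over $x$ the map $t$ has rank zero at the unit, hence everywhere. By properness the orbit of $x$ in $\Sigma$ is discrete, and we may assume that it is $\{x\}$.

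Let $\Sigma_1$ be a compact neighbourhood of $x$ in $\Sigma$. Since $\cH_{\Sigma_1}$ is compact, a small open neighbourhood $\Sigma_0$ of $x$ is joined by no arrow to the boundary of $\Sigma_1$. Then $\Sigma_2=t(s^{-1}(\Sigma_0)\cap\cH_{\Sigma_1})$ is open and saturated in $\cH_{\Sigma_1}$, so $\cH_{\Sigma_2}$ has proper source map. Replace $\Sigma$ by $\Sigma_2$. Now any open $O\ni x$ contains the saturated neighbourhood $\Sigma\setminus s(t^{-1}(\Sigma\setminus O))$ of $x$.

The compact locally Euclidean group $K$ has a faithful continuous orthogonal representation $\lambda$, by von Neumann's theorem. Take a $C^r$ approximate identity $f$ in the formula
\[\lambda(k)\int_K\lambda(h)f(h)\,dh=\int_K\lambda(h)f(k^{-1}h)\,dh,\]
where $dh$ is the normalized Haar measure. It follows that $\lambda$ is $C^r$. Being injective and of constant rank, it is a diffeomorphism onto its image.
\end{proof}

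\subsection{The averaging operator}
Let $\cH\tto\Sigma$, $x$ and $K\subset O(n)$ be as in Lemma \ref{lem:slice}. Let $W\subset\Sigma$ be open and saturated, and let $\cH_W$ carry a compatible analytic structure. We assume that either $x\notin W$ or $W=\Sigma$. Adapted will refer to $W$ and $\cH_W$, and we shrink $\Sigma$ to smaller saturated neighbourhoods of $x$ without further mention.

The inclusion $K\subset\End(\R^n)$ extends to an adapted map on $\cH$. This follows from Lemma \ref{lem:whitney} if $x\notin W$, and from Cartan's extension theorem if $W=\Sigma$. Composing with the nearest point retraction onto $K$, we get an adapted map $\phi:\cH\to K$ which is the identity on $K$. Since $s$ is proper, $(\phi,s):\cH\to K\times\Sigma$ is a diffeomorphism, and we use it to name arrows. The product takes the form
\[\big(h,t(k,y)\big)\cdot(k,y)=\big(a(h,k,y),y\big).\]
Here $a$ is adapted, $a(h,k,x)=hk$, and each map $h\mapsto a(h,k,y)$ is a diffeomorphism of $K$.

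\begin{lemma}\label{lem:proj}
Let $\lambda:K\to O(E)$ be a finite dimensional representation. There are continuous projectors $\Pi_y$ of rank $\dim E$ on the spaces $C^0(s^{-1}(y),E)$, $y\in\Sigma$, such that:
\begin{enumerate}
\item they are intertwined by right translations;
\item $(\Pi_xf)(k)=\lambda(k)\int_K\lambda(h)^{-1}f(h)\,dh$;
\item if $f:\cH\to E$ is adapted, then so is its fibrewise image $\Pi f$, near $K$;
\item if $\lambda$ is trivial, then the range of $\Pi_y$ consists of the constants.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[(Tf)(g)=\int_K\lambda(h)^{-1}f\big((h,t(g))\cdot g\big)\,dh.\]
This operator acts on each $s$-fibre separately, by an operator $T_y$ on $C^0(K,E)$, and it commutes with right translations. The operator $T_x$ is the projector in (2). The substitution $h'=a(h,k,y)$ gives
\[(T_yf)(k)=\int_K\kappa(k,h',y)f(h')\,dh'.\]
The kernel $\kappa$ is continuous; it is smooth if $r=\infty$, and it is analytic for $y\in W$. Thus $T_y$ is continuous in $y$ for the operator norm. For $y$ near $x$ the circle $\Gamma=\{|z-1|=1/2\}$ lies in its resolvent set, and we put
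\[\Pi_y=\frac1{2\pi i}\oint_\Gamma(z-T_y)^{-1}\,dz.\]
This is a real projector with the same rank as $\Pi_x=T_x$. Properties (1) and (2) are clear, and (4) holds because $T_y$ then fixes the constants.

We turn to (3). From $(z-T_y)^{-1}=z^{-1}+z^{-1}T_y(z-T_y)^{-1}$ we get $\Pi_y=T_yS_y$, where $S_y=\frac1{2\pi i}\oint_\Gamma z^{-1}(z-T_y)^{-1}dz$. Over $W$ the map $y\mapsto T_y$ is analytic for the operator norm. Therefore $u(y)=S_yf(\cdot,y)$ is analytic with values in $C^0(K,E)$, and
\[(\Pi f)(k,y)=\int_K\kappa(k,h',y)\,u(y)(h')\,dh'\]
is analytic on $K\times W$. If $r=\infty$, the same argument shows that $\Pi f$ is smooth.

Let $r$ be finite. Take $C^r$ coordinates on $\Sigma$ centred at $x$, and let $D$ be the closed unit ball. For small $\varepsilon\ge0$ consider the operator
\[(T^\varepsilon f)(k,y)=\int_K\lambda(h)^{-1}f\big(a(h,k,\varepsilon y),y\big)\,dh\]
on the Banach space $C^r(K\times D,E)$. We claim that $\|T^\varepsilon-T^0\|\to0$ as $\varepsilon\to0$.

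Fix a smooth frame of vector fields on $K\times D$, and let $L,L'$ denote words of length at most $r$ in this frame. By the chain rule,
\[L(T^\varepsilon f)(k,y)=\sum_{L'}\int_Kc_{LL'}(\varepsilon,h,k,y)\,(L'f)\big(a(h,k,\varepsilon y),y\big)\,dh.\]
The coefficients do not depend on $f$. They involve at most $r$ derivatives of $a$, so they are continuous in all the variables. We now substitute $h'=a(h,k,\varepsilon y)$. The Jacobian is continuous and is never differentiated, so
\[L(T^\varepsilon f)(k,y)=\sum_{L'}\int_K\tilde c_{LL'}(\varepsilon,h',k,y)\,(L'f)(h',y)\,dh'\]
with $\tilde c_{LL'}$ continuous. The claim follows from uniform continuity.

Since $T^0$ is a projector, for some $\varepsilon>0$ the circle $\Gamma$ lies in the resolvent set of $T^\varepsilon$. Restriction to $K\times\{y\}$ intertwines $T^\varepsilon$ with $T_{\varepsilon y}$, and hence it intertwines the Riesz projector of $T^\varepsilon$ with $\Pi_{\varepsilon y}$. So $\Pi$ preserves $C^r(K\times\varepsilon D,E)$.
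\end{proof}

\subsection{Adapted linearization}

\begin{proposition}\label{pro:linear}
After shrinking $\Sigma$ there is an adapted isomorphism $\cH\cong K\ltimes B$, where $B$ is a ball in an orthogonal representation of $K$ and $x$ corresponds to $0$. If $\tau:\Sigma\to\R$ is an invariant adapted submersion, the isomorphism can be chosen so that $\tau$ is affine on $B$.
\end{proposition}

\begin{proof}
\emph{A representation.} Apply Lemma \ref{lem:proj} to the inclusion $K\subset O(n)$. For $v\in\R^n$ put $f_v(k,y)=kv$, and define the adapted map $A:\cH\to\End(\R^n)$ by $A(g)v=(\Pi f_v)(g)$. It is the inclusion on $K$, so we may assume that all the $A(g)$ are invertible. By counting dimensions, the range of $\Pi_y$ consists of the maps $p\mapsto A(p)v$. By (1), for each arrow $g:y\to z$ there is a unique matrix $C(g)$ such that
\[A(pg)=A(p)C(g)\qquad\text{for all }p\in s^{-1}(z).\]
Uniqueness shows that $C:\cH\to GL(n)$ is a morphism. The formula $C(g)=A(1_z)^{-1}A(g)$ shows that it is adapted and is the inclusion on $K$.

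\emph{Invariant sections.} For the trivial representation, Lemma \ref{lem:proj} gives right invariant linear functionals $\mu_y$ on $C^0(s^{-1}(y))$ with $\mu_y(1)=1$. They take adapted functions on $\cH$ to adapted functions on $\Sigma$. Let $R:\cH\to GL(F)$ be an adapted morphism, and let $v\in F$ be fixed by $K$. Then $v(y)=\mu_y(R(\cdot)^{-1}v)$ is adapted, $v(x)=v$, and $R(g)v(s(g))=v(t(g))$.

\emph{Reduction to $K$.} Applying this to symmetric bilinear forms, we obtain adapted positive symmetric matrices $b(y)$ with $b(x)=1$ and $C(g)^Tb(t(g))C(g)=b(s(g))$. Replace $C(g)$ by $b(t(g))^{1/2}C(g)b(s(g))^{-1/2}$, so that $C$ has values in $O(n)$.

The closed subgroup $K$ is the stabilizer of a vector $v$ in some orthogonal representation of $O(n)$. Extend $v$ to an invariant section as above, and compose it with the nearest point retraction onto the orbit $O(n)v$, which is analytic and equivariant. Using a local analytic section of $O(n)\to O(n)v$, write the result as $u(y)v$ with $u:\Sigma\to O(n)$ adapted and $u(x)=1$. Then
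\[\Phi(g)=u(t(g))^{-1}C(g)\,u(s(g))\]
fixes $v$. So $\Phi:\cH\to K$ is an adapted morphism which is the identity on $K$. The diffeomorphism $(\Phi,s)$ identifies $\cH$ with the groupoid of an adapted action of $K$ on $\Sigma$ fixing $x$.

\emph{A linear chart.} Choose an adapted map $\psi:\Sigma\to T_x\Sigma$ with $\psi(x)=0$ and $d\psi_x=\mathrm{id}$. If $\tau$ is given, pick $w$ with $d\tau_x(w)=1$ and add $(\tau-\tau(x)-d\tau_x\circ\psi)w$ to $\psi$, so that $d\tau_x\circ\psi=\tau-\tau(x)$. Bochner's average $y\mapsto\int_Kk^{-1}\psi(ky)\,dk$ has the same properties and is equivariant. It is the required chart.
\end{proof}

We will use the following standard description of $\cG$ near a slice $B$ with $\cG_B=K\ltimes B$. Let $Z\subset M$ be the saturation of $B$ and let $P=s^{-1}(B)$. Right multiplication by $\cG_B$ makes $t:P\to Z$ a principal $K$-bundle, the submersion $s:P\to B$ is equivariant, and
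\begin{equation}\label{eq:P}
\bar m:P\times_BP\to\cG_Z,\qquad \bar m(p,q)=pq^{-1},
\end{equation}
identifies $\cG_Z$ with the quotient of the groupoid $P\times_BP\tto P$ by the diagonal action of $K$.

\section{Coherent sheaves on the orbit space}\label{sec:sheaves}

The aim of this section is to produce analytic multiplicative vector fields. Let $\cG\tto M$ be a proper analytic groupoid, let $\varpi:M\to X$ be the projection onto its orbit space, and let $\cO_X$ be the sheaf of invariant analytic functions. The map $\varpi$ is open, and $X$ is Hausdorff, locally compact and second countable. By Proposition \ref{pro:linear} with $W=\Sigma$, every point has an analytic slice $B$ with $\cG_B\cong K\ltimes B$ analytically. We call it a \emph{linear slice}.

A real analytic space is a Hausdorff, second countable ringed space locally defined by a finitely generated ideal of analytic functions on an open subset of some $\R^m$. We use Cartan's Theorem B in the following form: \emph{on a real analytic space every coherent sheaf has vanishing higher cohomology} (\cite{Ca,Gr,To}; see \cite[Chapter III]{GMT}).

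\subsection{The local model}
Let $V$ and $E$ be real representations of a compact Lie group $K$, and let the components of $p:V\to\R^m$ generate the invariant polynomials. The relations among them define a real analytic space $R\subset\R^m$, and $p$ identifies $V/K$ with a closed semialgebraic subset of $R$.

\begin{lemma}\label{lem:local}
The sheaf on $V/K$ of invariant analytic functions is the restriction of $\cO_R$. The sheaf of equivariant analytic maps $V\to E$ is a coherent module over it.
\end{lemma}

\begin{proof}
It suffices to prove this after tensoring with $\C$. Consider the complex quotient $p:V_\C\to Y=V_\C/\!/K_\C$. The $K_\C$-equivariant holomorphic maps to $E_\C$, defined on preimages of open sets, form a coherent sheaf on $Y$ \cite{Ro}. For $E=\R$ this sheaf is $\cO_Y$ \cite{Sn}. We must show that, for $v\in V$, restriction identifies its stalk at $p(v)$ with the germs along $Kv$ of equivariant analytic maps $V\to E_\C$.

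The orbit $K_\C v$ is closed and has stabilizer $(K_v)_\C$, by Kempf--Ness theory \cite{Sch}. The holomorphic slice theorem \cite{Sn} and the ordinary one therefore reduce us to $v=0$. Let $D\subset V_\C$ be a ball about $0$. Every orbit in $p^{-1}(0)$ meets $D$, and $p$ maps closed invariant sets to closed sets \cite{Sch}. Hence $K_\C D$ contains the preimage of a neighbourhood of $0$ in $Y$. An equivariant power series which converges on $D$ has $K_\C$-equivariant homogeneous terms, so it converges on $K_\C D$. This proves surjectivity. An equivariant holomorphic map which vanishes on $V$ near $0$ vanishes on some $D$, hence on $K_\C D$. This proves injectivity.
\end{proof}

\subsection{Vanishing of cohomology}

\begin{proposition}\label{pro:B}
The sheaf $\cO_X$ is coherent, and $H^q(X,\cF)=0$ for every coherent $\cO_X$-module $\cF$ and every $q\ge1$.
\end{proposition}

\begin{proof}
Coherence follows from Lemma \ref{lem:local}. Call an open set $X'\subset X$ \emph{good} if it is a closed subset of a real analytic space $R$, in such a way that $\cO_X|_{X'}$ and $\cF|_{X'}$ are the restrictions of $\cO_R$ and of a coherent sheaf $\widetilde\cF$. If $X$ is good, then $H^q(X,\cF)$ is the direct limit of the groups $H^q(R',\widetilde\cF)$ over the open neighbourhoods $R'$ of $X$ in $R$ \cite[II.4.11]{Go}, and these groups vanish.

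Small open sets are good, by Lemma \ref{lem:local} and because a finite presentation of $\cF$ extends to a neighbourhood. Since $X$ has finite dimension, it is a finite union of open sets each of which is a disjoint union of small ones. So it suffices to show that the union of two good sets $X_1\subset R_1$ and $X_2\subset R_2$ is good. We glue in the manner of Whitney and Bruhat \cite{WB}.

Put $X_{12}=X_1\cap X_2$. At $y\in X_{12}$ the isomorphism $\cO_{R_2,y}\cong\cO_{R_1,y}$ is induced by a unique germ of isomorphism $(R_1,y)\to(R_2,y)$. This germ is determined by the pull-backs of coordinate functions, so a representative of it also induces the germs at nearby points of $X_{12}$. Sections of a sheaf over a subset of a metrizable space extend to a neighbourhood \cite[II.3.3]{Go}. Hence the germs come from an isomorphism $\theta:\Omega_1\to\Omega_2$ between open neighbourhoods of $X_{12}$ in $R_1$ and $R_2$. After shrinking, $\Omega_j\cap X_j=X_{12}$ and the identity of $\cF|_{X_{12}}$ extends to an isomorphism $\theta^*\widetilde\cF_2\cong\widetilde\cF_1$.

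Choose a continuous function on $X_1\cup X_2$ equal to $0$ off $X_2$ and to $1$ off $X_1$. Extend its restriction to $X_j$ to a continuous function $\chi_j$ on $R_j$. Shrink the $\Omega_j$ so that $|\chi_1-\chi_2\circ\theta|<1/5$, and glue
\[\Omega_1\cup\{\chi_1<2/5\}\qquad\text{and}\qquad\Omega_2\cup\{\chi_2>3/5\}\]
along $\theta$. A sequence in $\Omega_1\cong\Omega_2$ cannot converge both to a point of the first space outside $\Omega_1$ and to a point of the second outside $\Omega_2$. So the glued space is Hausdorff. It contains $X_1\cup X_2$ as a closed subset and carries the glued coherent sheaf.
\end{proof}

\subsection{Multiplicative vector fields}
A vector field $\xi$ on $\cG$ is multiplicative if it is a morphism $\cG\to T\cG$. It then covers a vector field $\xi_M$ on $M$. Let $A$ be the Lie algebroid of $\cG$, with anchor $\rho$. For a section $a$ of $A$, let $\delta a$ be the sum of the associated right invariant vector field and its image under inversion. This field is multiplicative and covers $\rho(a)$.

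Let $\cA$ and $\fX$ be the sheaves on $X$ of analytic sections of $A$ and of analytic multiplicative vector fields, over saturated open sets. Let $\cI$ and $\cN$ be the kernel and the cokernel of the $\cO_X$-linear map $\delta:\cA\to\fX$. They are analytic versions of the deformation cohomology groups of \cite{CMS} in degrees $0$ and $1$. Since $\rho(a)$ annihilates invariant functions, $\cN$ acts on $\cO_X$ by derivations.

\begin{lemma}\label{lem:N}
Let $B$ be a linear slice. On $B/K$, let $\cV$ be the sheaf of invariant analytic vector fields on $B$, and let $\cK$ be the sheaf of equivariant analytic maps from $B$ to the Lie algebra of $K$. Then $\cI$ and $\cN$ restrict to the kernel and the cokernel of the infinitesimal action $\cK\to\cV$. Consequently $\cI$ and $\cN$ are coherent, and $\fX(X)\to\cN(X)$ is onto.
\end{lemma}

\begin{proof}
We use \eqref{eq:P}. Let $\cP$ be the sheaf of $K$-invariant analytic vector fields on $P$ which project to $B$. Those projecting to zero are the right invariant fields of sections of $A$. Any section of $\cV$ can be lifted by an analytic connection and then averaged over $K$. So
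\[0\to\cA\to\cP\to\cV\to0\]
is exact. For $\zeta\in\cP$, the field $(\zeta,\zeta)$ on $P\times_BP$ descends under $\bar m$ to a multiplicative field. This defines a map $\cP\to\fX$ which restricts to $\delta$ on $\cA$. Its kernel consists of the fields $p\mapsto p\cdot\eta(s(p))$ with $\eta\in\cK$.

This map is onto. Given $\xi$, choose $\zeta_0(y)\in T_{1_y}P$, analytic in $y\in B$, with $dt\,\zeta_0(y)=\xi_M(y)$. Put $\zeta(p)=\xi(p)\cdot\zeta_0(s(p))$, the product being taken in $T\cG$. Then $\zeta$ is tangent to $P$, projects to $B$, and satisfies
\[dt\circ\zeta=\xi_M\circ t,\qquad \zeta(gp)=\xi(g)\cdot\zeta(p).\]
These properties persist when $\zeta$ is averaged over $K$, because the actions of $\cG$ and $K$ on $P$ commute. The average lies in $\cP$ and, by the last equation, maps to $\xi$.

Thus $\cI=\cA\cap\cK$ and $\cN=\cP/(\cA+\cK)$, which gives the first assertion. Coherence follows from Lemma \ref{lem:local}. The group $H^1(X,\cA)$ injects into the first cohomology on $M$ of the sheaf of analytic sections of $A$, which is zero. Also $H^2(X,\cI)=0$ by Proposition \ref{pro:B}. Hence $H^1(X,\delta\cA)=0$, and every global section of $\cN$ lifts to $\fX$.
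\end{proof}

\begin{proposition}\label{pro:field}
Let $\tau\in\cO_X(X)$. Let $(H_i)$ be a locally finite family of closed subsets of $X$, where $H_i$ is the zero set of a section $h_i$ of $\cO_X$ over a neighbourhood of $H_i$. Suppose that at each $y\in M$ the differentials of $\tau$ and of the $h_i$ with $\varpi(y)\in H_i$ are linearly independent. Then there is an analytic multiplicative vector field $\xi$ such that $\xi_M\tau=1$ and $\xi_M$ is tangent to every $\varpi^{-1}(H_i)$.
\end{proposition}

\begin{proof}
Extend $\cO_X/(h_i)$ by zero to a coherent sheaf on $X$, and consider
\[e:\cN\to\cO_X\oplus\bigoplus_i\cO_X/(h_i),\qquad e(\xi)=\big(\xi_M\tau,(\xi_Mh_i)_i\big).\]
Take a linear slice centred at $y$. Let $f_0,\dots,f_l$ be the restrictions to it of $\tau$ and of the $h_i$ with $\varpi(y)\in H_i$. Their differentials at $0$ are independent and $K$-invariant, so there are $K$-fixed vectors $v_0,\dots,v_l$ dual to them. These define constant sections of $\cV$, and the matrix of invariant functions $(v_jf_k)$ is invertible near $0$. Hence $e$ is onto on stalks. Its kernel is coherent, so by Proposition \ref{pro:B} some global section of $\cN$ maps to $(1,0)$. It lifts to $\fX$ by Lemma \ref{lem:N}.
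\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

We prove the theorem together with a complement which will be needed later:
\begin{itemize}
\item[($*$)] \emph{If $\tau:M\to\R$ is an invariant $C^r$ submersion which is analytic on $U$, then the extension can be chosen so that $\tau$ is analytic.}
\end{itemize}
By Zorn's lemma we may assume that the structure on $\cG_U$ admits no extension, with $\tau$ analytic, to a larger open set. We must show that $U=M$. Adapted refers to $U$ and $\cG_U$.

\emph{Step 1: $U$ is saturated.} Suppose that an arrow $g$ joins a point $x\notin U$ to a point of $U$. Choose a small adapted submanifold through $g$ whose tangent space is complementary to both $\ker ds$ and $\ker dt$. It is the image of a local bisection $\sigma:N\to\cG$, where $N$ is a neighbourhood of $x$ and $t\sigma(N)\subset U$. The bisection is analytic on $N\cap U$.

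Give $N$ the analytic structure pulled back by $t\sigma$. It agrees with the given one on $N\cap U$, and it makes $\tau=\tau\circ t\sigma$ analytic. Put $U_0=U$, $U_1=N$ and $\sigma_1=\sigma$, and let $\sigma_0$ be the unit section. The maps
\begin{equation}\label{eq:charts}
s^{-1}(U_i)\cap t^{-1}(U_j)\to\cG_U,\qquad h\mapsto\sigma_j(t(h))\,h\,\sigma_i(s(h))^{-1}
\end{equation}
are open $C^r$ embeddings. The transition maps between them are translations by $\sigma|_{N\cap U}$, so they are analytic. In these charts the structure maps of $\cG_{U\cup N}$ are those of $\cG_U$. We have extended the analytic structure to $\cG_{U\cup N}$, contradicting maximality.

\emph{Step 2: $U=M$.} Suppose that $x\notin U$, and take an adapted slice $\Sigma$ at $x$. The set $W=\Sigma\cap U$ is saturated in $\Sigma$, and $\cG_W$ is analytic. By Proposition \ref{pro:linear} we may identify $\cG_\Sigma$ with $K\ltimes B$ by an adapted isomorphism which makes $\tau$ affine.

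In $P=s^{-1}(B)$ choose an adapted submanifold through $1_x$ complementary to the fibre of $t$. It is the image of an adapted section $\sigma:N\to P$ of $t$ over a neighbourhood $N$ of $x$. The fibre of $t|_P$ through $1_x$ is $K$, which lies in $s^{-1}(x)$. Therefore $q=s\circ\sigma:N\to B$ is a submersion near $x$. Complete it to an adapted chart $(q',q):N\to D\times B$, shrinking $N$ and $B$, where $D$ is a Euclidean ball. Then
\[h\mapsto\big(q'(t(h)),\,q'(s(h)),\,\sigma(t(h))^{-1}h\,\sigma(s(h))\big)\]
is an adapted isomorphism from $\cG_N$ onto the product of the pair groupoid $D\times D$ with $K\ltimes B$.

Pull back the analytic structure of this product to $\cG_N$. It agrees with the given one on $\cG_{N\cap U}$, and it makes $\tau=\tau\circ q$ analytic. Since $U$ is saturated, every arrow and every composable pair of $\cG_{U\cup N}$ lies in $\cG_U$ or in $\cG_N$. The two structures therefore glue to one on $\cG_{U\cup N}$, again contradicting maximality. \qed

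\section{Proof of Theorem \ref{thm:sympl}}\label{sec:sympl}

Here $r=\infty$. We need an adapted form of the equivariant Darboux theorem. For a compact Lie group $K$, let $(Q,d\vartheta)$ be $T^*K\times\R^{2l}$ with its standard symplectic form and right $K$-action, where $\vartheta$ is an invariant analytic primitive. As a $K$-manifold, $Q=K\times\R^d$.

\begin{lemma}\label{lem:darboux}
Let $K$ act freely and symplectically on $(P,\omega)$. Let $P'\subset P$ be an invariant open set with a compatible analytic structure for which the action and $\omega$ are analytic. Then every isotropic orbit in $P\setminus P'$ has an invariant neighbourhood with an adapted, equivariant, open symplectic embedding into $Q$, for suitable $l$.
\end{lemma}

\begin{proof}
We shrink $P$ around the orbit as needed. Call a smooth object \emph{flat} if it vanishes to infinite order on $P\setminus P'$. Weinstein's isotropic embedding theorem, in its equivariant form, gives an embedding $\psi:P\to Q$ with all the required properties except adaptedness. Regard $Q$ as a submanifold of $\End(\R^n)\times\R^d$. Apply Lemma \ref{lem:whitney} to the components of $\psi$, average over $K$, and retract onto $Q$. We obtain an adapted equivariant map $\psi'$ with the same jets as $\psi$ along $P\setminus P'$. It is an open embedding near the orbit.

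The form $\beta=\psi'^*\vartheta-\psi^*\vartheta$ is flat, and $d\beta=\psi'^*d\vartheta-\omega$ is adapted. By the analytic Poincar\'e lemma, $P'$ has an open cover with smooth functions $f_j$ such that $\beta-df_j$ is analytic. The differences $f_j-f_k$ are analytic. By Cartan's Theorem B we can correct the $f_j$ by analytic functions so that they glue to a smooth function $f$ on $P'$. Let $f'$ be given by Lemma \ref{lem:whitney}, and let $\beta'$ be the $K$-average of $\beta+d(f'-f)$. Then $\beta'$ is invariant, flat and adapted, and $d\beta'=d\beta$.

We apply Moser's method. The forms $\omega_u=\omega+u\,d\beta'$, $0\le u\le1$, are symplectic near the orbit. Define $Y_u$ by $\iota_{Y_u}\omega_u=-\beta'$. This time-dependent vector field is invariant, analytic on $P'$, and zero outside $P'$. So its flow $\varphi_u$ exists near the orbit for $0\le u\le1$, preserves $P'$, and is analytic there. Since $\varphi_1^*\omega_1=\omega$, the map $\psi'\circ\varphi_1$ is the required embedding.
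\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sympl}]
By Zorn's lemma, take a maximal open set $U$ with a compatible analytic structure on $\cG_U$ for which $\Omega$ is analytic. We repeat the two steps of Section \ref{sec:exist}.

In Step 1, Lemma \ref{lem:darboux} with trivial $K$ gives an adapted Darboux chart at $g$. In it we choose a Lagrangian affine subspace through $g$ transverse to the fibres of $s$ and $t$. The bisection $\sigma$ is then Lagrangian, so the maps \eqref{eq:charts} preserve $\Omega$. Hence $\Omega$ is analytic on $\cG_{U\cup N}$, and $U$ must be saturated.

In Step 2, let $x\notin U$ and take the adapted slice $B$ with $\cG_B=K\ltimes B$ as before. The right action of $K$ on $P=s^{-1}(B)$ is analytic on $P'=P\cap\cG_U$. Let $\omega$ be the $K$-average of $\Omega|_P$. It is closed, invariant and adapted. Each $k\in K$ acts by right multiplication with a bisection of $\cG_B$, so multiplicativity gives $\omega=\Omega|_P+s^*\gamma$ for a $2$-form $\gamma$ on $B$. Consequently, on $P\times_BP$,
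\begin{equation}\label{eq:omega}
\bar m^*\Omega=\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega.
\end{equation}

Recall that $\ker ds$ and $\ker dt$ are the $\Omega$-orthogonals of each other. Hence the orbit $K\subset P$ of $1_x$ is isotropic for $\omega$. Let $v\in T_{1_x}P$ be in the kernel of $\omega$. Pairing with $\ker ds$ shows that $v\in\ker dt$. Thus $v$ is tangent to $K$, and so $v\in\ker ds$. Then $v$ is $\Omega$-orthogonal to $T_{1_x}P+\ker dt=T_{1_x}\cG$, and $v=0$. So $\omega$ is symplectic near $K$.

By Lemma \ref{lem:darboux}, there is a neighbourhood $N$ of $x$ such that $P_N=P\cap t^{-1}(N)$ has an analytic structure for which the action and $\omega$ are analytic, and which agrees with the given one on $P_N\cap P'$. We claim that $s:P_N\to B$ is analytic in a suitable chart of $B$.

Let $\eta$ be an infinitesimal generator of the action. Contracting \eqref{eq:omega} with $(\eta,\eta)$ gives $\mathrm{pr}_1^*\iota_\eta\omega=\mathrm{pr}_2^*\iota_\eta\omega$. So $\iota_\eta\omega=s^*\theta_\eta$ for a closed $1$-form $\theta_\eta$ on $B$. The map $\eta\mapsto\theta_\eta(x)$ is injective, because $\omega$ is nondegenerate at $1_x$. Moreover $\dim B=\dim K$, because $\dim M+\dim K=\dim P=\dim M+\dim B$. Thus primitives of the $\theta_\eta$ form a chart of $B$ near $x$. Their pull-backs to $P_N$ have analytic differentials, which proves the claim once $N$ is shrunk.

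Now $P_N\times_BP_N$ is an analytic submanifold of $P_N\times P_N$. Its quotient $\cG_N$ by $K$ is an analytic groupoid on which $\Omega$ is analytic, by \eqref{eq:omega}. Over $N\cap U$ this is the given structure, since for the latter $t|_{P'}$ and $\bar m|_{P'\times_BP'}$ are analytic submersions. As $U$ is saturated the two structures glue, contradicting maximality.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

\begin{proof}[Proof of (i) and (ii)]
We may assume that we are given one proper $C^1$ groupoid $\cG\tto M$ with two compatible analytic structures $\alpha_0$ and $\alpha_1$. For (ii), identify the two groupoids by the given isomorphism. For (i), let $\cG$ be the linking groupoid of the Morita equivalence. It contains $\cG_0$ and $\cG_1$ as restrictions to open sets meeting every orbit, and Theorem \ref{thm:exist} extends the analytic structure of each of them.

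\emph{Step 1: an interpolating structure.} Let $X$ be the orbit space. Choose linear slices $B_i$ for $\alpha_0$, normalized to have radius $3$, such that the sets $\varpi(B_i)$ form a locally finite family and the images of the unit balls cover $X$. The squared norm on $B_i$ defines an invariant function $f_i$ over $\varpi(B_i)$, analytic for $\alpha_0$. By Sard's theorem we can pick numbers $c_i\in(2,4)$ such that, for every finite set $\Lambda$ of indices, $(c_i)_{i\in\Lambda}$ is a regular value of the map $(f_i)_{i\in\Lambda}$ on its domain in $M$.

Let $\cG'$ be the pull-back of $\cG$ to the disjoint union $M'=M\sqcup\bigsqcup_iB_i$. It is proper, with orbit space $X$, and Theorem \ref{thm:exist} extends $\alpha_0$ and $\alpha_1$ to it. Consider $\cG'\times\R\tto M'\times\R$, and let $\tau$ be the projection onto $\R$. Give it the product analytic structure coming from $\alpha_0$ over $\{\tau<1/3\}$, and the one coming from $\alpha_1$ over $\{\tau>2/3\}$. By Theorem \ref{thm:exist} and ($*$), these extend to an analytic structure on $\cG'\times\R$ for which $\tau$ is analytic. From now on analytic refers to this structure.

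\emph{Step 2: analytic barriers.} The $f_i$ are invariant $C^1$ functions which need not be analytic. The restriction of $\cG'\times\R$ to the open set $B_i\times\R$ has proper source map. An analytic metric on its Lie algebroid gives analytic right invariant densities on the $s$-fibres. Their total volume is an invariant analytic function, so we can normalize them. Averaging against these densities preserves analyticity, fixes invariant functions, and is continuous for $C^1$ convergence on compact sets. Hence $f_i$ is a limit, in this topology, of invariant analytic functions $f_i'$ on $B_i\times\R$. These extend by invariance to the saturation of $B_i\times\R$, where the convergence persists.

Let $C_i=\{f_i\le5\}$, a compact subset of $X$, and let $I=(-1,2)$. We require $|f_i'-f_i|<1$ on $C_i\times\bar I$, and we put
\[H_i=\{f_i'=c_i\}\cap(C_i\times I),\qquad R_i=\{f_i'<c_i\}\cap(C_i\times I).\]
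Then $H_i$ is closed in $X\times I$ and lies in the interior of $C_i\times I$. The set $R_i$ is open with boundary contained in $H_i$, and the $R_i$ cover $X\times I$.

For a finite set $\Lambda$, the differentials $d\tau$ and $df_i$, $i\in\Lambda$, are independent wherever $f_i=c_i$ for all $i\in\Lambda$. Over the compact set $\bigcap_{i\in\Lambda}C_i\times\bar I$ this condition is stable under small $C^1$ perturbations. Each index belongs to only finitely many $\Lambda$ for which this compact set is nonempty. So we can choose all the $f_i'$ in such a way that $\tau$ and $h_i=f_i'-c_i$ satisfy the hypothesis of Proposition \ref{pro:field} on $\cG'\times I$.

We obtain an analytic multiplicative vector field $\xi$ on $\cG'\times I$. Its base field $\xi_0$ satisfies $\xi_0\tau=1$, and a trajectory of $\xi_0$ which starts over $R_i$ remains over $R_i$. The local flow of a multiplicative vector field consists of morphisms. By properness, the trajectory of an arrow exists as long as those of its source and target do.

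\emph{Step 3: the Morita equivalence.} For $u\in[0,1]$, let $S_i^u$ be the part of $B_i\times\{u\}$ lying over $R_i$, and let $S^u=\bigsqcup_iS_i^u$. This is an open subset of $M'\times\{u\}$ meeting every orbit. A trajectory through $S_i^u$ stays in the compact subset $\{f_i\le5\}\times[0,1]$ of $B_i\times I$ while $0\le\tau\le1$. Hence the time one flow maps $S^0$ onto $S^1$, and it is an analytic isomorphism
\[(\cG'_{S^0},\alpha_0)\to(\cG'_{S^1},\alpha_1).\]
These two groupoids are analytically Morita equivalent to $(\cG,\alpha_0)$ and $(\cG,\alpha_1)$, respectively. This proves (i).

\emph{Step 4: the isomorphism.} Suppose that $M$ has a complete transversely invariant metric. Restrict $\xi$ to $\cG\times I$, and give $M\times I$ the product metric. Let $\nu(y)$ be the norm of the class of $\xi_0(y)$ in the normal space to the orbit. This function is invariant because $\xi$ is multiplicative, and it is locally bounded because $\nu\le|\xi_0|$. So there is a continuous function $b$ on $X\times I$ with $b>\nu$.

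The elements $a$ of the Lie algebroid with $|\xi_0+\rho(a)|<b$ form an open set whose fibres are convex and nonempty. It has a continuous section and therefore, by Whitney approximation, an analytic section $a$. Replace $\xi$ by $\xi+\delta a$. This does not change the derivatives of invariant functions, so trajectories still remain over the sets $R_i$. While $0\le\tau\le1$, the speed of a trajectory over $R_i$ is bounded by the maximum of $b$ on $C_i\times[0,1]$. By completeness, every trajectory runs from $\tau=0$ to $\tau=1$. The flow thus defines $C^1$ isomorphisms $\cG\times\{0\}\to\cG\times\{u\}$ for $0\le u\le1$. The first is the identity, and the last is analytic from $\alpha_0$ to $\alpha_1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
Let $(q_n)_{n\ge1}$ enumerate the rationals. Remove from $\R^3$ the closed discrete set
\[\{(q_n,m,0):\ m\in\mathbb Z,\ n^2<m\le n^2+n\},\]
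and call the complement $M$. The first coordinate $M\to\R$ is a surjective submersion. The groupoid $\cG=M\times_\R M$ is proper, with trivial isotropy and connected $s$-fibres. Its orbit over $q_n$ is a plane with $n$ punctures, and all its other orbits are planes. So every continuous automorphism of $\cG$ induces a homeomorphism of the orbit space $\R$ which fixes the rationals, that is, the identity.

Let $f$ be a smooth nondecreasing function with $f(y)=0$ for $y\le0$ and $f(y)>0$ for $y>0$. For $c\ge0$, let $\R_c$ be the line with the analytic structure of the chart $y\mapsto y+cf(y)$. Regarding $M$ as an open subset of $\R_c\times\R^2$ gives a compatible analytic structure $\alpha_c$ on $\cG$. If $\alpha_c$ and $\alpha_{c'}$ are isomorphic, then the identity $\R_c\to\R_{c'}$ is analytic. Read in the two charts, it is an analytic map of $\R$ equal to the identity on the negative half-line, hence everywhere. Thus $c=c'$.
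\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Let $\cG'$ be an analytic groupoid and $\varphi:\cG'\to\cG$ a $C^r$ isomorphism. Theorem \ref{thm:unique}(i) gives an analytic Morita equivalence $E:\cG\to\cG'$. The double coset of $\varphi\circ E\in\Pic^r(\cG)$ depends only on the analytic isomorphism class of $\cG'$.

Every double coset arises. Given a $C^r$ self-equivalence of $\cG$, apply Theorem \ref{thm:exist} to its linking groupoid, extending the analytic structure from the source copy of $\cG$. This produces an analytic structure on the target copy for which the equivalence is analytic.

Suppose that $\cG'$ and $\cG''$ give the same double coset. After changing the choices, $\varphi\circ E$ and $\varphi'\circ E'$ are isomorphic. The analytic bibundle $E'\circ E^{-1}$ is then $C^r$ isomorphic to the bibundle of $\varphi'^{-1}\circ\varphi$. So it receives a $C^r$ map from the units of $\cG'$ whose compositions with both anchor maps are diffeomorphisms. This condition is open in the strong $C^1$ topology, in which analytic maps are dense. Hence the bibundle has an analytic bisection, and such a bisection defines an analytic isomorphism $\cG'\to\cG''$.
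\end{proof}

\begin{remark} (The properness hypotheses)
In Theorem \ref{thm:exist} local properness cannot be replaced by local analyticity. Consider the \'etale groupoid on two copies of $\R$ generated by $y\mapsto2y$ on each copy, and by a smooth non-analytic diffeomorphism $f$ between the positive half-lines which commutes with doubling. It is locally isomorphic to restrictions of the analytic groupoid $\mathbb Z\ltimes\R$. For a compatible analytic structure, doubling would have an analytic linearizing chart at each origin, by Koenigs' theorem. A $C^1$ germ commuting with doubling is linear, so $f$ would be analytic.

In Theorem \ref{thm:unique}(i) properness cannot be replaced by local properness. Let $f$ be a smooth increasing diffeomorphism of $\R$ fixing $0$, whose restriction to $(-\infty,0)$ is analytic but has no analytic continuation across $0$. Glue two lines along $(-\infty,0)$, once by $f$ and once by the identity. The two \v Cech groupoids are locally proper, analytic and smoothly isomorphic. An analytic Morita equivalence would be an analytic diffeomorphism of the two branching lines. It would preserve the pair of origins, and so it would continue $f$ analytically across $0$.
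\end{remark}

\begin{thebibliography}{dHdM}

\bibitem[Ca]{Ca} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France 85 (1957).

\bibitem[CFM]{CFM} M. Crainic, R. L. Fernandes, D. Mart\'inez Torres, \emph{Poisson manifolds of compact types (PMCT 1)}, arXiv:1510.07108.

\bibitem[CMS]{CMS} M. Crainic, J. N. Mestre, I. Struchiner, \emph{Deformations of Lie groupoids}, arXiv:1510.02530.

\bibitem[CS]{CS} M. Crainic, I. Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[dHK]{dHK} P. de la Harpe, M. Karoubi, \emph{Repr\'esentations approch\'ees d'un groupe dans une alg\`ebre de Banach}, Manuscripta Math. 22 (1977).

\bibitem[dHdM]{dHdM} M. del Hoyo, M. de Melo, \emph{On invariant linearization of Lie groupoids}, arXiv:2105.09760.

\bibitem[Go]{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

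\bibitem[Gr]{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958).

\bibitem[GMT]{GMT} F. Guaraldo, P. Macr\`i, A. Tancredi, \emph{Topics on real analytic spaces}, Vieweg, 1986.

\bibitem[He]{He} P. Heinzner, \emph{Equivariant holomorphic extensions of real analytic manifolds}, Bull. Soc. Math. France 121 (1993).

\bibitem[Il]{Il} S. Illman, \emph{Every proper smooth action of a Lie group is equivalent to a real analytic action: a contribution to Hilbert's fifth problem}, Ann. of Math. Stud. 138 (1995).

\bibitem[Il2]{Il2} S. Illman, \emph{The very-strong $C^\infty$ topology on $C^\infty(M,N)$ and $K$-equivariant maps}, Osaka J. Math. 40 (2003).

\bibitem[IK]{IK} S. Illman, M. Kankaanrinta, \emph{A new topology for the set $C^{\infty,G}(M,N)$ of $G$-equivariant smooth maps}, and \emph{Three basic results for real analytic proper $G$-manifolds}, Math. Ann. 316 (2000).

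\bibitem[Ke]{Ke} M. Kervaire, \emph{A manifold which does not admit any differentiable structure}, Comment. Math. Helv. 34 (1960).

\bibitem[Ku]{Ku} F. Kutzschebauch, \emph{On the uniqueness of the analyticity of a proper $G$-action}, Manuscripta Math. 90 (1996).

\bibitem[KL]{KL} F. Kutzschebauch, F. Loose, \emph{Real analytic structures on a symplectic manifold}, Proc. Amer. Math. Soc. 128 (2000).

\bibitem[MT]{MT} D. Mart\'inez Torres, \emph{Proper Lie groupoids are real analytic}, arXiv:1612.09012.

\bibitem[MS]{MS} T. Matumoto, M. Shiota, \emph{Unique triangulation of the orbit space of a differentiable transformation group and its applications}, Adv. Stud. Pure Math. 9 (1987).

\bibitem[Mo]{Mo} C. B. Morrey, \emph{The analytic embedding of abstract real-analytic manifolds}, Ann. of Math. 68 (1958).

\bibitem[Ro]{Ro} M. Roberts, \emph{A note on coherent $G$-sheaves}, Math. Ann. 275 (1986).

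\bibitem[Sch]{Sch} G. W. Schwarz, \emph{The topology of algebraic quotients}, Progr. Math. 80, Birkh\"auser, 1989.

\bibitem[Sn]{Sn} D. M. Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. 259 (1982).

\bibitem[To]{To} A. Tognoli, \emph{Propriet\`a globali degli spazi analitici reali}, Ann. Mat. Pura Appl. 75 (1967).

\bibitem[Wh]{Wh} H. Whitney, \emph{Differentiable manifolds}, Ann. of Math. 37 (1936).

\bibitem[WB]{WB} H. Whitney, F. Bruhat, \emph{Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels}, Comment. Math. Helv. 33 (1959).

\bibitem[Zu]{Zu} N. T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).

\end{thebibliography}

\end{document}
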